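\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{propos}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\La}{\mathcal{L}^{2N}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\dive}{div}

\begin{document}

\title[An elementary construction of Lagrangian solutions]
{An elementary construction of Lagrangian solutions to the
Vlasov-Poisson system with integrable data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bohun, Bouchut and Crippa proved that the repulsive Vlasov-Poisson system in
dimension at most three has a global Lagrangian solution for every integrable
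initial datum of finite energy. We give a short self-contained proof of this
theorem and of the accompanying stability results. The theory of flows for
fields whose gradient is a singular integral is replaced by a pointwise
inequality for the Coulomb kernel and one Gronwall estimate. The background
density is only required to be integrable.
\end{abstract}

\keywords{Vlasov-Poisson system, regular Lagrangian flows, Coulomb kernel,
stability, superlevels}

\maketitle

\section{Introduction}

Let $N\in\{1,2,3\}$. The repulsive Vlasov-Poisson system for a distribution
function $f(t,x,v)\geq0$, with $t\geq 0$ and $x,v\in\R^N$, reads
\begin{gather}
\p_tf+v\cdot\nabla_xf+E\cdot\nabla_vf=0,\qquad f(0,\cdot)=f^0,\label{vlasov}\\
E=K*(\rho-\rho_b),\qquad K(x)=\frac{1}{|S^{N-1}|}\frac{x}{|x|^N}.\label{field}
\end{gather}
Here $\rho_b\in L^1(\R^N)$ is a fixed background. The density, the current and
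(twice) the energy are
\[
\rho=\int f\,dv,\qquad J=\int vf\,dv,\qquad
\En(f,E)=\iint|v|^2f\,dx\,dv+\int|E|^2dx .
\]

For regular data, global existence in three dimensions is due to Pfaffelmoser
\cite{Pf} and to Lions and Perthame \cite{LPe}. Arsen'ev \cite{Ar} constructed
weak solutions for bounded data, and DiPerna and Lions \cite{DLvp} renormalized
solutions for data in $L\log L$. Bohun, Bouchut and Crippa
\cite[Theorem 8.4]{BBC} showed that finite mass and energy suffice, and that the
solution can be taken to be transported by a regular Lagrangian flow in the
sense of \cite{DL,Am}. Their proof builds on the theory of \cite{BC}, which
requires weak type bounds for maximal functions of singular integrals,
interpolation in weak Lebesgue spaces, and equi-integrability of the densities.
A second approach, due to Ambrosio, Colombo and Figalli \cite{ACF}, combines the
techniques of \cite{BC,BBCan} with maximal regular flows and a superposition
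principle.

The purpose of this paper is to prove the theorem of \cite{BBC} with none of
these tools. It appears below as Theorem \ref{existence}, freed from the
hypothesis $\rho_b\in L^p$, $p>3/2$, made in \cite{BBC} for $N=3$. Apart from
basic integration theory, the proof uses the theorems of Cauchy-Lipschitz,
Arzel\`a-Ascoli and Plancherel, and the Sobolev inequality. The stability
theorems of \cite{BBC} are obtained along the way (Theorems \ref{cmpt} and
\ref{cmptweak}).

The main step is the following. Taking absolute values inside the convolution
\eqref{field} shows that, above a scale $\delta$, the difference quotients of
$E$ are controlled by a function of size $|\log\delta|$ in $L^1_\loc$. The
characteristics solve an equation of second order, so that on average the
logarithm of the distance between two of them grows only by
$|\log\delta|^{1/2}$. To pass from distance $\delta$ to distance $\sqrt\delta$,
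it would have to grow by $|\log\delta|/2$. There is thus room to spare, and no
cancellation in the kernel $\nabla K$ is needed.

Several ingredients are borrowed. Averaging a logarithmic distance over
sublevels of the flows is the method of Crippa and De Lellis \cite{CD}, and
different weights for $x$ and $v$ are used in this context in \cite{BBCan,ACF}.
The weight $|\log\delta|^{1/2}$, and pointwise bounds for differences of a
truncated Coulomb kernel, are taken from work on mean field limits by Lazarovici
and Pickl \cite{LP,La}, where the limit density is bounded. The second order
structure is also exploited in \cite{CJ,Mi,Ia}, and inequalities of the form
\eqref{diffE} occur in \cite{CJ2}. Our observation is that these devices,
combined, handle arbitrary integrable densities. To keep the characteristics
from escaping to infinity, we follow \cite[Proposition 6.3]{BBC} in
differentiating the energy of a particle, and we use a double logarithm as in
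\cite{ACF}. We add a truncation of that energy, which removes the hypothesis on
$\rho_b$.

\subsection*{Notation}
We write $z=(x,v)$. The balls of radius $r$ centered at the origin in $\R^{2N}$
and $\R^N$ are $B_r$ and $B^N_r$, and $\La$ is the Lebesgue measure on
$\R^{2N}$. Convolutions act on $x$. We fix a radial $\eta\in C_c^\infty(B_1^N)$
with $\eta\geq0$, $\int\eta=1$, and put $\eta_\eps=\eps^{-N}\eta(\cdot/\eps)$.
Since $K\in L^1+L^\infty$, convolution with $K$ is continuous from $L^1$ to
$L^1_\loc$, and $\eta_\eps*K$ is bounded together with all its derivatives. The
currents of two distribution functions satisfy, by the Cauchy-Schwarz
inequality,
\begin{equation}\label{CS}
\|J-\bar J\|_{L^1}^2\leq\|f-\bar f\|_{L^1}\iint|v|^2(f+\bar f)\,dx\,dv .
\end{equation}

\section{Mass and energy for a regularized system}

We leave $f^0$ and $\rho_b$ untouched, and replace \eqref{field} by
\begin{equation}\label{reg}
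E=\eta_\eps*F,\qquad F=\eta_\eps*K*(\rho-\rho_b).
\end{equation}
This kind of approximation is classical, see \cite{Do} for the fixed point and
\cite{Re} for the double convolution.

\begin{propos}\label{approx}
Let $0\leq f^0\in L^1(\R^{2N})$, let $E^0$ be its field \eqref{field}, and
assume $\En(f^0,E^0)<\infty$. For every $\eps>0$, the system \eqref{vlasov},
\eqref{reg} has a solution $f\in C([0,\infty);L^1)$, obtained by transporting
$f^0$ along the classical flow of $(v,E)$. It satisfies
\begin{equation}\label{mass}
\p_t\rho+\dive J=0
\end{equation}
and $\En(f(t),F(t))\leq\En(f^0,E^0)$ for all $t\geq0$.
\end{propos}

\begin{proof}
The kernel $K_\eps=\eta_\eps*\eta_\eps*K$ is bounded and Lipschitz. Given
$Y\in C_b([0,T]\times\R^{2N};\R^N)$, put $X(t,z)=x+tv+Y(t,z)$ and
\[
E_Y(t,x)=\int K_\eps(x-X(t,z'))f^0(z')\,dz'-K_\eps*\rho_b(x).
\]
The map $Y\mapsto\int_0^t(t-s)E_Y(s,X(s,z))\,ds$ is a contraction for the norm
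$\sup e^{-\lambda t}|Y(t,z)|$ if $\lambda$ is large. As $T$ is arbitrary, its
fixed point defines a field $E=E_Y$ for all times, continuous and bounded
together with its $x$-derivatives. The flow $(X,V)=(X,\p_tX)$ of the divergence
free field $(v,E)$ preserves $\La$. Define $f$ by $f(t,X,V)=f^0$. Then
$f\in C([0,\infty);L^1)$, by density of $C_c$ in $L^1$. The density $\rho(t)$ is
the image of $f^0dz$ under $X(t,\cdot)$, which gives \eqref{reg} and
\eqref{mass}. Since $|V|\leq|v|+t\|E\|_{L^\infty}$, the kinetic energy is
locally bounded, $J$ is continuous in $L^1$ by \eqref{CS}, and
\[
\frac{d}{dt}\iint|v|^2f\,dx\,dv=\frac d{dt}\int|V|^2f^0dz=2\int E\cdot J\,dx .
\]

Let $P$ be the orthogonal projection of $L^2(\R^N;\R^N)$ onto curl free fields,
that is, the Fourier multiplier $\xi\otimes\xi/|\xi|^2$. One has
$K*\dive u=Pu$ for $u\in C_c^\infty$, and by density for
$u\in W^{1,1}\cap L^2$. Hence \eqref{mass} gives
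\[
F(t)=\eta_\eps*E^0-\int_0^tP(\eta_\eps*J(s))\,ds .
\]
Thus $F\in C^1([0,\infty);L^2)$. Since $PF=F$ and $\eta$ is even,
\[
\frac d{dt}\int|F|^2dx=-2\int F\cdot(\eta_\eps*J)\,dx=-2\int E\cdot J\,dx .
\]
Therefore $\En(f(t),F(t))=\En(f^0,\eta_\eps*E^0)\leq\En(f^0,E^0)$.
\end{proof}

\section{Estimates on the force field}

From now on $T>0$ is fixed. We isolate the properties of the field that follow
from the bounds on mass and energy.

\begin{defin}\label{adm}
A field $E$ on $[0,T]\times\R^N$ is \emph{$M$-admissible} if $E=K*\sigma$, where
$\sigma,J\in C([0,T];L^1)$ satisfy $\p_t\sigma+\dive J=0$ in the sense of
distributions, and
\[
\|\sigma(t)\|_{L^1}+\|J(t)\|_{L^1}+\|E(t)\|_{L^2}\leq M
\qquad\text{for all }t\in[0,T].
\]
\end{defin}

If $E$ is $M$-admissible, so is $\eta_\eps*E$. By a cut-off at infinity, the
equation for $\sigma$ implies
\begin{equation}\label{weakmass}
\frac d{dt}\int\psi\,\sigma\,dx=\int\nabla\psi\cdot J\,dx
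\end{equation}
for every smooth $\psi(x)$ such that $\psi$ and $\nabla\psi$ are bounded.

\subsection{Difference quotients}

\begin{lemma}\label{diff}
Let $E=K*\sigma$ with $\sigma\in L^1(\R^N)$, and let $\delta>0$. There is a
function $W_\delta\geq0$ such that, for $x,y$ outside a null set and for all
$R>0$,
\begin{gather}
|E(x)-E(y)|\leq\bigl(\delta+|x-y|\bigr)\bigl(W_\delta(x)+W_\delta(y)\bigr),
\label{diffE}\\
\|W_\delta\|_{L^1(B_R^N)}\leq C_N\|\sigma\|_{L^1}\log(1+R/\delta).\label{logW}
\end{gather}
\end{lemma}

\begin{proof}
Put $k(x)=|x|^{1-N}/(\delta+|x|)$. We claim that, for $x,y\neq0$,
\begin{equation}\label{diffK}
|K(x)-K(y)|\leq C_N\,\ell\,\bigl(k(x)+k(y)\bigr),\qquad \ell=\delta+|x-y| .
\end{equation}
We may assume $|x|\leq|y|$. If $|x|\leq2\ell$, then $\delta+|x|\leq3\ell$, and
the left-hand side is at most $2|x|^{1-N}\leq6\ell k(x)$. If $|x|>2\ell$, the
segment $[x,y]$ stays at distance at least $|x|/2$ from the origin. The
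left-hand side is then at most $C_N\ell|x|^{-N}$, and $|x|^{-N}\leq2k(x)$. This
proves \eqref{diffK}.

Set $W_\delta=C_N\,k*|\sigma|$. Then \eqref{diffE} follows from \eqref{diffK} at
all points where $|K|*|\sigma|$ is finite. Since $k$ is radially decreasing, its
integral over any ball of radius $R$ is at most
$\int_{B^N_R}k=|S^{N-1}|\log(1+R/\delta)$. This gives \eqref{logW}.
\end{proof}

\subsection{Compactness}

\begin{lemma}\label{cmptE}
Every $M$-admissible field satisfies
$\|\eta_\eps*E(t)-E(t)\|_{L^1(\R^N)}\leq CM\eps$. The set of $M$-admissible
fields is relatively compact in $C([0,T];L^1_\loc)$.
\end{lemma}

\begin{proof}
As $K$ is harmonic away from the origin, the locally integrable function
$\eta*K-K$ vanishes for $|x|>1$. By scaling, $\|\eta_\eps*K-K\|_{L^1}=C\eps$,
whence the first claim. For fixed $\eps$, the fields
$\eta_\eps*E=(\eta_\eps*K)*\sigma$ are uniformly bounded and uniformly Lipschitz
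in $x$, and also in $t$ by \eqref{weakmass}. By the Arzel\`a-Ascoli theorem and
the first claim, the $M$-admissible fields form a totally bounded subset of
$C([0,T];L^1(B^N_R))$ for every $R$.
\end{proof}

\section{Regular Lagrangian flows}

\begin{defin}\label{flow}
Let $E\in L^1_\loc([0,T]\times\R^N)$, $b(s,x,v)=(v,E(s,x))$ and $t\in[0,T]$. A
measurable map $(s,z)\mapsto Z(s,t,z)=(X,V)(s,t,z)$ is a \emph{regular
Lagrangian flow} of $E$ starting at time $t$ if
\begin{enumerate}
\item for a.e.\ $z$, one has $Z(s,t,z)=z+\int_t^sb(\tau,Z(\tau,t,z))\,d\tau$ for
all $s\in[0,T]$;
\item there is a \emph{compression constant} $L$ such that, for all $s$, the
image of $\La$ under $Z(s,t,\cdot)$ is at most $L\La$.
\end{enumerate}
Its \emph{sublevels} are the sets $G_R=\{z:\sup_s|Z(s,t,z)|\leq R\}$.
\end{defin}

By (1), almost every $z$ belongs to some $G_R$. By (2), the point
$(s,X(s,t,z))$ avoids any given null subset of $[0,T]\times\R^N$ for a.e.\
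$(s,z)$.

\begin{defin}\label{incomp}
An \emph{incompressible flow} of $E$ is a family of regular Lagrangian flows,
one for each starting time $t\in[0,T]$, such that
\begin{itemize}
\item[(a)] for all $s,t$, the map $Z(s,t,\cdot)$ preserves $\La$, and
$Z(t,s,Z(s,t,z))=z$ for a.e.\ $z$;
\item[(b)] $(s,t)\mapsto Z(s,t,\cdot)$ is continuous for the local convergence
in measure.
\end{itemize}
\end{defin}

For example, if $E$ is admissible, the classical flow of $\eta_\eps*E$ is
incompressible. We shall pass to the limit in compositions by means of a
standard fact.

\begin{lemma}\label{comp}
Let $\Phi_n,\Phi:\R^{2N}\to\R^{2N}$ preserve $\La$, with $\Phi_n\to\Phi$ locally
in measure. If $u_n\to u$ in $L^1(\R^{2N})$, then
$u_n\circ\Phi_n\to u\circ\Phi$ in $L^1(\R^{2N})$.
\end{lemma}

\begin{proof}
The compositions are isometries of $L^1$, so we may assume $u_n=u\in C_c$. Then
$u\circ\Phi_n\to u\circ\Phi$ locally in measure, and all these functions have
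the same $L^1$ norm. Scheff\'e's lemma concludes.
\end{proof}

\section{The stability estimate}

\begin{theorem}\label{stab}
Let $E,\bar E$ be $M$-admissible. Let $Z,\bar Z$ be regular Lagrangian flows of
these fields starting at the same time $t$, with compression constant $L$ and
sublevels $G_R,\bar G_R$. If $0<\delta\leq1/e$ and
$\|E-\bar E\|_{L^1((0,T)\times B_R^N)}\leq\delta$, then
\begin{equation}\label{stabest}
\La\Bigl(\Bigl\{z\in G_R\cap\bar G_R:\ \sup_s|Z-\bar Z|(s,t,z)>\sqrt\delta
\Bigr\}\Bigr)\leq\frac{C}{|\log\delta|^{1/2}},
\end{equation}
where $C$ depends only on $N,T,M,L,R$. In particular, an admissible field has at
most one regular Lagrangian flow starting at time $t$, up to null sets.
\end{theorem}

\begin{proof}
Let $a=|\log\delta|^{1/2}\geq1$, and for fixed $z$ consider
\[
D(s)=\delta+|X-\bar X|+\frac1a|V-\bar V| .
\]
Let $W_\delta(s,\cdot)$ be given by Lemma \ref{diff} for $E(s,\cdot)$. For a.e.\
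$(s,z)$,
\begin{align*}
|D'|&\leq|V-\bar V|+\frac1a|E(s,X)-E(s,\bar X)|+\frac1a|E-\bar E|(s,\bar X)\\
&\leq\Bigl(a+\frac{\Theta}{a}\Bigr)D,\qquad\text{where }\
\Theta=W_\delta(s,X)+W_\delta(s,\bar X)+\frac{|E-\bar E|(s,\bar X)}{\delta}.
\end{align*}
On $G=G_R\cap\bar G_R\subset\overline{B_R}$ both flows stay in $\overline{B_R}$.
The compression bound, \eqref{logW} and the assumption on $E-\bar E$ therefore
give
\[
\int_G\int_0^T\Theta\,ds\,dz\leq C\bigl(\log(1+R/\delta)+1\bigr)\leq Ca^2 .
\]
Since $D(t)=\delta$, it follows that
\[
\int_G\sup_s\log\frac{D(s)}\delta\,dz
\leq\int_G\int_0^T\Bigl(a+\frac\Theta a\Bigr)ds\,dz\leq Ca .
\]
The integrand on the left is nonnegative. If $|Z-\bar Z|>\sqrt\delta$ at some
time, then at that time $D\geq\sqrt\delta/a\geq\delta^{3/4}$, so that
$\log(D/\delta)\geq a^2/4$. Chebyshev's inequality yields \eqref{stabest}. For
uniqueness, take $\bar E=E$, let $\delta\to0$, and then $R\to\infty$.
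\end{proof}

The same proof applies to flows defined only for $s\in[t,T]$.

\section{Decay of the superlevels}

It suffices to estimate the complement of $G_R$ for classical flows.

\begin{propos}\label{super}
Let $E=\eta_\eps*K*\sigma$, where $K*\sigma$ is $M$-admissible. For every
starting time, the classical flow of $E$ satisfies
\begin{equation}\label{superest}
\La(B_r\setminus G_R)\leq g(r,R)\qquad\text{for all }r,R>0,
\end{equation}
where the function $g$ depends only on $N,T,M$, and $g(r,R)\to0$ as
$R\to\infty$.
\end{propos}

\begin{proof}
Constants depend only on $N,T,M$, and on $r$ when indicated. Let
$h(v)=\max\{e,|v|^2/4\}$.

\smallskip\noindent
\emph{Step 1 (Reduction).} We shall find functions $H(s,z)\geq h(v)$ and
$Q(s,z)\geq0$ with
\begin{equation}\label{HQ}
\|H(s)\|_{L^1(B_r)}\leq C_r,\qquad\|Q(s)\|_{L^1(\R^{2N})}\leq C,
\end{equation}
such that along each trajectory $H$ is Lipschitz and
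\begin{equation}\label{dH}
\Bigl|\frac d{ds}\log\log H(s,Z)\Bigr|\leq C+Q(s,Z)\qquad\text{for a.e. }s.
\end{equation}
As the flow preserves $\La$ and $\log\log H\leq H$, integration then gives
\[
\int_{B_r}\sup_s\,\log\log h(V(s,t,z))\,dz\leq C_r .
\]
For $z\in B_r$ one has $\sup_s|Z|\leq r+(1+T)\sup_s|V|$, so \eqref{superest}
follows by Chebyshev's inequality.

\smallskip\noindent
\emph{Step 2 (One and two dimensions).} Take $H=h$. The left-hand side of
\eqref{dH} is at most $|E|/(\sqrt h\log h)\leq1+Q$, with
$Q=|E|^2/(h\log^2h)$. The bounds \eqref{HQ} hold because $1/(h\log^2h)$ is
integrable on $\R^N$ for $N\leq2$.

\smallskip\noindent
\emph{Step 3 (Three dimensions).} Here $E=-\nabla U$, with
$U=\bigl(\eta_\eps*\frac1{4\pi|x|}\bigr)*\sigma$. We have $U(s)\in L^6$ by
Young's inequality, and $\|U(s)\|_{L^6}\leq C\|E(s)\|_{L^2}\leq C$ by Sobolev's.
By \eqref{weakmass}, $U$ is of class $C^1$ in $(s,x)$ and
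\[
|\p_sU|\leq|x|^{-2}*j,\qquad\text{where }j=\eta_\eps*|J|,\quad
\|j(s)\|_{L^1}\leq M.
\]
Take
\[
H=\max\Bigl\{e,\ \frac{|v|^2}4,\ \frac{|v|^2}2+U(s,x)\Bigr\},
\]
which satisfies the first bound in \eqref{HQ}. Along a trajectory, the three
entries have derivatives $0$, $V\cdot E/2$ and $\p_sU$. At a.e.\ time, the
derivative of $H$ is that of an entry which attains the maximum. The second
entry can do so only if $e\leq|V|^2/4\leq|U|$. Hence, with $w=1/(h\log h)$, the
left-hand side of \eqref{dH} is at most the value at $(s,Z)$ of
\[
Q_1+w(v)\,(|x|^{-2}*j),\qquad\text{where }\
Q_1=\frac{2|E|}{|v|}\,\one_{\{e\leq|v|^2/4\leq|U|\}} .
\]
Integrating first in $v$, we get
\[
\|Q_1(s)\|_{L^1(\R^6)}\leq16\pi\int_{\{|U|\geq e\}}|E||U|\,dx
\leq16\pi\|E\|_{L^2}\|U\|_{L^6}^3\leq C .
\]
For the other term, write $w(v)|x|^{-2}\leq1+q(x,v)$ with
$q=w(v)|x|^{-2}\one_{\{|x|^2<w(v)\}}$. Since $w^{3/2}$ decays like
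$|v|^{-3}(\log|v|)^{-3/2}$,
\[
\|q\|_{L^1(\R^6)}=4\pi\int w^{3/2}\,dv<\infty .
\]
Thus $w\,(|x|^{-2}*j)\leq M+q*j$, and \eqref{HQ}, \eqref{dH} hold with
$Q=Q_1+q*j$.
\end{proof}

\section{The flow of an admissible field and Lagrangian solutions}

For two families of maps $Z(s,t,z)$, $\bar Z(s,t,z)$ we put
\[
d_r(Z,\bar Z)=\sup_t\int_{B_r}\min\Bigl\{1,\sup_s|Z-\bar Z|(s,t,z)\Bigr\}\,dz,
\]
and we write $Z_n\to Z$ if $d_r(Z_n,Z)\to0$ for every $r$. This implies local
convergence in measure, uniformly in $s,t\in[0,T]$.

\begin{theorem}\label{flows}
{\rm(i)} Every $M$-admissible field has a unique regular Lagrangian flow from
each starting time. These form an incompressible flow, which satisfies
\eqref{superest}.

{\rm(ii)} If $M$-admissible fields $E_n$ converge in $C([0,T];L^1_\loc)$ to a
field $E$, then their flows $Z_n$ converge to an incompressible flow $Z$ of $E$,
which satisfies \eqref{superest}.
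\end{theorem}

Note that in (ii) the limit $E$ is not assumed to be admissible.

\begin{proof}
In Steps 1 and 2 we prove (ii) under the assumption that each $E_n$ has an
incompressible flow $Z_n$ satisfying \eqref{superest}.

\smallskip\noindent
\emph{Step 1 (The limit map).} Given $R$ and $\delta\leq1/e$, Theorem \ref{stab}
shows that, for $n,m$ large,
\[
d_r(Z_n,Z_m)\leq2g(r,R)+\La(B_r)\sqrt\delta+C_R|\log\delta|^{-1/2}.
\]
Taking $R$ large and then $\delta$ small, we see that $(Z_n)$ is a Cauchy
sequence for every $d_r$. The measurable maps from $\R^{2N}$ to
$C([0,T];\R^{2N})$ form a complete space for the local convergence in measure.
Hence $Z_n\to Z$ for some $Z$. The limit satisfies \eqref{superest} by Fatou's
lemma, and property (b) of Definition \ref{incomp} because the convergence is
uniform in $s,t$.

For $\varphi,\psi\in C_c(\R^{2N})$, the identity
\[
\int\varphi(z)\,\psi(Z(s,t,z))\,dz=\int\varphi(Z(t,s,y))\,\psi(y)\,dy
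\]
holds for $Z_n$ by (a), and hence for $Z$ by dominated convergence. It says that
the images of $\La$ under $z\mapsto(z,Z(s,t,z))$ and under
$y\mapsto(Z(t,s,y),y)$ coincide. The latter measure has second marginal $\La$
and is concentrated on $\{(z,y):z=Z(t,s,y)\}$. This gives (a) for $Z$.

\smallskip\noindent
\emph{Step 2 (The differential equation).} Fix $t$ and $R$, let $b_n=(v,E_n)$,
and let $\chi\in C_c(\R^{2N})$ be equal to $1$ on $B_R$. By Lemma \ref{comp} for
each $s$, and dominated convergence in $s$,
\[
(\chi b_n)(s,Z_n(s,t,z))\longrightarrow(\chi b)(s,Z(s,t,z))
\qquad\text{in }L^1((0,T)\times\R^{2N}).
\]
Along a subsequence, for a.e.\ $z$, this convergence holds in $L^1(0,T)$ and
$Z_n(\cdot,t,z)\to Z(\cdot,t,z)$ uniformly. If moreover $\sup_s|Z(s,t,z)|<R$,
then $\chi=1$ on these trajectories for large $n$, and the integral equation of
Definition \ref{flow} passes to the limit. As $R$ is arbitrary, $Z$ is an
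incompressible flow of $E$.

\smallskip\noindent
\emph{Step 3 (Conclusion).} Let $E$ be $M$-admissible. By Lemma \ref{cmptE} and
Proposition \ref{super}, Steps 1 and 2 apply to the fields $\eta_{1/n}*E$ and
their classical flows. Together with the uniqueness in Theorem \ref{stab}, this
proves (i). By (i), the assumption made at the beginning always holds, which
proves (ii).
\end{proof}

The following notion of solution is that of \cite[Definition 7.3]{BBC}.

\begin{defin}\label{lagsol}
A pair $(f,E)$ is a \emph{Lagrangian solution} of the Vlasov-Poisson system on
$[0,T]$, with initial datum $f^0$, if
\begin{enumerate}
\item $0\leq f\in C([0,T];L^1(\R^{2N}))$ and
$|v|^2f\in L^\infty((0,T);L^1(\R^{2N}))$;
\item $E$ is given by \eqref{field} and belongs to $L^\infty((0,T);L^2(\R^N))$;
\item $\p_tE=\nabla(-\Delta)^{-1}\dive J$, that is,
$\p_tE=-\sum_k\p_{x_k}(K*J_k)$;
\item $f(t,z)=f^0(Z(0,t,z))$ for all $t$ and a.e.\ $z$, where $Z$ is the flow of
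$E$.
\end{enumerate}
\end{defin}

By Fatou's lemma the bounds in (1) and (2) hold at every time, and
$J\in C([0,T];L^1)$ by \eqref{CS}. Given (1) and (2), condition (3) is
equivalent to \eqref{mass}. Indeed, \eqref{mass} is the divergence of (3), and
(3) follows from \eqref{weakmass} applied to the components of $K*\varphi$, for
$\varphi\in C_c^\infty$. Thus (1)--(3) make $E$ admissible, and the flow in (4)
exists and is unique by Theorem \ref{flows}.

Lagrangian solutions are also renormalized solutions of \eqref{vlasov}. If
$\beta\in C^1$ is bounded and $\varphi\in C_c^\infty((0,T)\times\R^{2N})$, the
change of variables $z=Z(t,0,y)$ gives
\[
\iint\beta(f)\,(\p_t\varphi+b\cdot\nabla_z\varphi)\,dz\,dt
=\int\beta(f^0(y))\int_0^T\frac d{dt}\bigl[\varphi(t,Z(t,0,y))\bigr]dt\,dy=0 .
\]

\section{Stability and existence of Lagrangian solutions}

\subsection{Compactness}

We treat exact and approximate solutions together.

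\begin{theorem}\label{cmpt}
Let $(f_n,E_n)$ be either a sequence of Lagrangian solutions on $[0,T]$, in
which case we put $F_n=E_n$, or a sequence of solutions given by Proposition
\ref{approx} with $\eps=1/n$. Assume that $f_n^0\to f^0$ in $L^1$ and that
\begin{equation}\label{bound}
\En(f_n(t),F_n(t))\leq C_0\qquad\text{for all }n\text{ and all }t\in[0,T].
\end{equation}
Then, along a subsequence, $f_n\to f$ in $C([0,T];L^1)$, $E_n\to E$ in
$C([0,T];L^1_\loc)$ and $Z_n\to Z$, where $(f,E)$ is a Lagrangian solution with
initial datum $f^0$ and flow $Z$. Moreover $\En(f(t),E(t))\leq C_0$ for all $t$.
\end{theorem}

\begin{proof}
We have $\|f_n(t)\|_{L^1}=\|f_n^0\|_{L^1}$ and
$\|E_n(t)\|_{L^2}\leq\|F_n(t)\|_{L^2}$. By \eqref{CS} and \eqref{bound}, the
fields $E_n$ are therefore $M$-admissible with a common $M$. By Lemma
\ref{cmptE} and Theorem \ref{flows}, along a subsequence $E_n\to E$ and
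$Z_n\to Z$, where $Z$ is an incompressible flow of $E$. Define
$f(t)=f^0\circ Z(0,t,\cdot)$. Then $f\in C([0,T];L^1)$ by Lemma \ref{comp}.

If $t_n\to t$, then $Z_n(0,t_n,\cdot)\to Z(0,t,\cdot)$ locally in measure, and
the same lemma gives $f_n(t_n)\to f(t)$ in $L^1$. Hence $f_n\to f$ in
$C([0,T];L^1)$. By Fatou's lemma $\iint|v|^2f(t)\,dx\,dv\leq C_0$. Using
\eqref{CS}, we get $\rho_n\to\rho$ and $J_n\to J$ in $C([0,T];L^1)$, and
\eqref{mass} passes to the limit. For each $t$, both $E_n(t)$ and $F_n(t)$
converge to $K*(\rho(t)-\rho_b)$ in $L^1_\loc$. This proves \eqref{field}, and
$\En(f(t),E(t))\leq C_0$ by Fatou's lemma. All the conditions of Definition
\ref{lagsol} are met.
\end{proof}

The next variant is not needed for existence.

\begin{theorem}\label{cmptweak}
Let $(f_n,E_n)$ be Lagrangian solutions satisfying \eqref{bound}, with
$f_n^0\rightharpoonup f^0$ weakly in $L^1$. Then the conclusions of Theorem
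\ref{cmpt} hold, except that $f_n(t)$ converges to $f(t)$ weakly in $L^1$,
uniformly in $t$.
\end{theorem}

\begin{proof}
The first paragraph of the previous proof is unchanged. Let
$\varphi\in L^\infty(\R^{2N})$ and $t_n\to t$. Lemma \ref{comp}, applied to
$e^{-|z|}\varphi$, shows that the uniformly bounded functions
$\varphi\circ Z_n(t_n,0,\cdot)$ converge locally in measure to
$\varphi\circ Z(t,0,\cdot)$. By the Dunford-Pettis theorem, $(f_n^0)$ is
uniformly integrable and tight. Hence
\[
\int\varphi f_n(t_n)\,dz=\int\varphi(Z_n(t_n,0,y))f_n^0\,dy
\longrightarrow\int\varphi(Z(t,0,y))f^0\,dy=\int\varphi f(t)\,dz .
\]
This is the asserted convergence. With \eqref{bound}, it implies
$\rho_n(t)\rightharpoonup\rho(t)$ and $J_n(t)\rightharpoonup J(t)$ weakly in
$L^1$. The linear relations \eqref{field} and \eqref{mass} pass to the limit,
and so does the energy bound, by weak lower semicontinuity.
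\end{proof}

\subsection{Existence}

\begin{theorem}\label{existence}
Let $N\in\{1,2,3\}$, $0\leq f^0\in L^1(\R^{2N})$ and $\rho_b\in L^1(\R^N)$. Put
$E^0=K*(\int f^0dv-\rho_b)$, and assume that $\En(f^0,E^0)<\infty$. Then the
system \eqref{vlasov}--\eqref{field} has a solution $(f,E)$ with initial datum
$f^0$, defined for all $t\geq0$, which is Lagrangian on every interval $[0,T]$
and satisfies
\[
\En(f(t),E(t))\leq\En(f^0,E^0)\qquad\text{for all }t\geq0 .
\]
\end{theorem}

\begin{proof}
Let $(f_n,E_n)$ be given by Proposition \ref{approx}, with $\eps=1/n$ and
initial datum $f^0$. Then \eqref{bound} holds with $C_0=\En(f^0,E^0)$ for every
$T$. Apply Theorem \ref{cmpt} for $T=1,2,\dots$ and take a diagonal subsequence.
\end{proof}

We finally observe that Definition \ref{adm} is invariant under
$(\sigma,J)\mapsto(-\sigma,-J)$. Theorems \ref{cmpt} and \ref{cmptweak}
therefore hold, with the same proofs, for Lagrangian solutions of the attractive
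system that satisfy \eqref{bound}. The repulsive sign is used only to obtain the
energy bound in Proposition \ref{approx}.

\end{document}
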